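\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\newtheorem*{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}

\title{A short proof that bunched holomorphic stable manifolds\\ are Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Abbondandolo and Majer: the stable manifolds of a compact hyperbolic set of a holomorphic automorphism are biholomorphic to $\C^d$ when the bunching parameter is less than $2+\epsilon(d)$. The proof yields $\epsilon(d)=1/3$ in every dimension.
\end{abstract}

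\section*{Introduction}

Consider a holomorphic automorphism $f$ of a complex manifold $X$ and a compact hyperbolic invariant set $K\subset X$, with splitting $TX|_K=E^s\oplus E^u$. For $x\in K$, the stable manifold
\[
W^s(x):=\bigl\{z\in X \,\big|\, \mathrm{dist}\,(f^n(z),f^n(x))\to 0 \mbox{ as } n\to\infty\bigr\}
\]
is an injectively immersed complex manifold, whose dimension $d$ is the complex rank of $E^s$. E.~Bedford \cite{bed00} asked whether it is always biholomorphic to $\C^d$. Fix numbers $0<\Lambda_s<1<M_s$ and $C\geq 1$ such that
\begin{equation}
\label{rates}
\bigl\|Df^n(x)|_{E^s}\bigr\|\leq C\,\Lambda_s^n,\qquad
\bigl\|(Df^n(x)|_{E^s})^{-1}\bigr\|\leq C\,M_s^n,\qquad \forall x\in K,\ \forall n\in\N,
\end{equation}
and let $\beta:=-\log M_s/\log\Lambda_s$ be the corresponding bunching parameter.

The case of a fixed point is covered by the work of J.-P.~Rosay and W.~Rudin \cite{rr88}, and that of almost every point, for any invariant probability measure, by the work of M.~Jonsson and D.~Varolin \cite{jv02}. If $\beta<2$, linearization gives a positive answer at every point (see \cite{jv02,wol05}). A.~Abbondandolo and P.~Majer \cite{am11} went beyond the linearizable range and reached $\beta<2+\epsilon(d)$, where $\epsilon(2)=1/14$, $\epsilon(3)=1/5591039$, and $\epsilon(d)$ decreases to zero. For $d=2$, H.~Peters and I.~M.~Smit \cite{ps14} improved the bound to $11/5$. Finally, S.~Bera and K.~Verma \cite{bv24} removed the bunching assumption, in a long paper based on the global dynamics of sequences of H\'enon-type maps.

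Our purpose is to prove the theorem of Abbondandolo and Majer in a simple way. The argument gives a better constant at no extra cost.

\begin{mainthm}
Suppose that the compact hyperbolic invariant set $K$ of the holomorphic automorphism $f$ satisfies (\ref{rates}) with
\[
\beta=\frac{\log M_s}{-\log\Lambda_s}<2+\frac13 .
\]
Then $W^s(x)$ is biholomorphic to $\C^d$ for all $x\in K$.
\end{mainthm}

This statement contains the main theorem of \cite{am11} and is contained in that of \cite{bv24}, so the contribution here is the proof. Apart from the local stable manifold theorem, it needs only the polar decomposition of a matrix, the Cauchy and Schwarz inequalities, the contraction principle and Montel's theorem.

Here is the idea. Along an orbit, the restrictions of $f$ to the local stable manifolds form a sequence of contractions of a ball in $\C^d$. Compose those whose index lies in $[2^n,2^{n+1})$. After a rescaling, the resulting map $F_n$ and its linear part $L_n$ satisfy
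\[
L_n^{-1}\circ F_n\to\id,\qquad \|L_n\|^3\,\|L_n^{-1}\|\to0 .
\]
We look for automorphisms $g_n$ of $\C^d$ and uniformly bounded maps $h_n$ such that
\[
h_n=g_n^{-1}\circ h_{n+1}\circ F_n ,
\]
and we solve this equation backwards in time, choosing $g_n$ only once $h_{n+1}$ is known. Conjugation by $L_n$ makes the terms of $h_{n+1}$ of degree at least three small. The key observation is that it does the same to the quadratic terms, except for a \emph{single shear}, whose directions are read off from the singular values of $L_n$. We put this shear into $g_n$, and then $h_n$ obeys the same bound as $h_{n+1}$. The maps $g_n$ have degree at most two and $\|L_n\|$ decays exponentially in $2^n$, which forces them to attract all of $\C^d$ to the origin.

Several ingredients come from earlier work. Uniformizing a basin by a conjugacy with polynomial automorphisms is the method of \cite{rr88}, and abstract basins are due to J.~E.~Forn{\ae}ss and B.~Stens{\o}nes \cite{fs04}. From \cite{am11} we take the time intervals of geometrically growing length, the exponential rescaling, and the growth argument of Lemma \ref{basin}, which is reproved below. In dimension two, adapting the coordinates on each interval to the most contracted direction is described in the account of \cite{am11} given in \cite[Section 3.2]{ps14}. A rescaling that brings $L_n^{-1}\circ F_n$ close to the identity is also used, for another purpose, by L.~Boc Thaler \cite[Theorem 2.6]{bt26}.

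The simplification lies in Lemmas \ref{split} and \ref{step}. They replace the triangularization, the combinatorial nilpotency lemma and the series estimates of \cite[Sections 1--3]{am11}, as well as the theorem quoted there which turns a conjugacy of jets into a conjugacy of germs.

\section{The splitting of a quadratic map}

\paragraph{Notation.} Let $B_r$ be the open Euclidean ball of radius $r$ about $0$ in $\C^d$, and let $B=B_1$. For a holomorphic map $u\colon B\to\C^d$ we set $\|u\|:=\sup_B|u|$; for linear maps this is the operator norm. The Cauchy inequalities and the Schwarz lemma, applied on complex lines through $0$, show that each homogeneous term of the Taylor series of $u$ has norm at most $\|u\|$, and that
\begin{equation}
\label{schwarz}
u(z)=O(|z|^k)\quad\Longrightarrow\quad |u(z)|\leq\|u\|\,|z|^k\quad\forall z\in B .
\end{equation}
For any sequence of maps $(g_n)$ we write $g_{n,m}:=g_{n-1}\circ\dots\circ g_m$ if $n>m$, and $g_{m,m}:=\id$.

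\paragraph{Quadratic shears.} Let $\mathscr{Q}$ be the set of homogeneous quadratic maps $q\colon\C^d\to\C^d$ with $\|q\|\leq1$. The symmetric bilinear map associated to $q\in\mathscr{Q}$ is $\frac14(q(v+w)-q(v-w))$. By the parallelogram law, its length is at most $1$ when $|v|=|w|=1$. Hence
\begin{equation}
\label{polar}
|q(x)-q(x')|\leq|x-x'|\,|x+x'|,\qquad\forall x,x'\in\C^d .
\end{equation}
Consider the compact subset of $\mathscr{Q}$
\[
\mathscr{S}:=\bigl\{P\circ q\circ(I-P)\,\big|\, q\in\mathscr{Q},\ P \mbox{ an orthogonal projector of } \C^d\bigr\}.
\]
If $s=P\circ q\circ(I-P)$, then $(I-P)\circ s=0$, so $s(z\pm s(z))=s(z)$. Therefore $\id+s$ is an automorphism of $\C^d$, a shear, with inverse $\id-s$.

For a linear automorphism $L$ of $\C^d$ we set
\[
\eta(L):=\bigl(\|L\|^3\,\|L^{-1}\|\bigr)^{1/2}\geq\|L\| .
\]

\begin{lem}
\label{split}
For every linear automorphism $L$ of $\C^d$ and every $q\in\mathscr{Q}$ there is $s\in\mathscr{S}$ such that
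\[
\bigl|L^{-1}(q-s)(Ly)\bigr|\leq3\,\eta(L)\,|y|^2,\qquad\forall y\in\C^d .
\]
\end{lem}

\begin{proof}
Put $a:=\|L\|$, $b:=\|L^{-1}\|$ and $t:=\sqrt{a/b}$. Write $L=HU$ with $H$ positive Hermitian and $U$ unitary, and let $P$ be the orthogonal projector onto the sum of the eigenspaces of $H$ with eigenvalue at most $t$. Then
\[
\|PL\|\leq t,\qquad\|L^{-1}(I-P)\|\leq1/t .
\]
Take $s:=P\circ q\circ(I-P)$. With $x=Ly$ we have
\[
L^{-1}(q-s)(x)=L^{-1}(I-P)\,q(x)+L^{-1}P\,\bigl(q(x)-q(x-Px)\bigr).
\]
By (\ref{polar}), the length of this vector is at most
\[
\frac{|x|^2}{t}+2b\,|Px|\,|x|\leq\Bigl(\frac{a^2}{t}+2abt\Bigr)|y|^2=3\sqrt{a^3b}\;|y|^2. \qedhere
\]
\end{proof}

\section{The conjugacy equation}

The conjugating maps will belong to the set
\[
\mathscr{N}:=\bigl\{h\colon B\to\C^d \mbox{ holomorphic}\,\big|\, h(0)=0,\ Dh(0)=I,\ \|h-\id\|\leq1\bigr\},
\]
which is compact under locally uniform convergence, by Montel's theorem. If $h\in\mathscr{N}$, then $|h(z)-z|\leq|z|^2$ by (\ref{schwarz}), and the Cauchy inequality on the ball of radius $|z|$ about $z$ gives $\|Dh(z)-I\|\leq4|z|\leq1/2$ on $B_{1/8}$. By the contraction principle,
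\begin{equation}
\label{uniform}
h \mbox{ is injective on } B_{1/8}\quad\mbox{and}\quad h(B_{1/8})\supset B_{1/16},\qquad\forall h\in\mathscr{N}.
\end{equation}

\begin{defn}
A holomorphic map $F\colon B\to\C^d$ is admissible if $F(0)=0$, its linear part $L=DF(0)$ is invertible, and
\[
\|L^{-1}\circ F-\id\|\leq\frac12,\qquad\eta(L)\leq\frac1{30}.
\]
\end{defn}

For such a map $\|F\|\leq\frac32\|L\|$ and $\|L\|\leq\eta(L)$, so
\begin{equation}
\label{contr}
\|L\|\leq\frac1{30},\qquad|F(z)|\leq\frac{|z|}{20}\quad\forall z\in B .
\end{equation}

\begin{lem}
\label{step}
Let $F$ be admissible, with linear part $L$. For every $h\in\mathscr{N}$ there is $s\in\mathscr{S}$ such that the automorphism $g:=(\id+s)\circ L$ satisfies $g^{-1}\circ h\circ F\in\mathscr{N}$.
\end{lem}

\begin{proof}
Write $h=\id+q+r$, where $q\in\mathscr{Q}$ is the quadratic term of $h$. Then $\|r\|\leq2$, so $|r(x)|\leq2|x|^3$ on $B$. Let $s$ be given by Lemma \ref{split}. By (\ref{polar}),
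\[
|s(h(x))-s(x)|\leq|h(x)-x|\,|h(x)+x|\leq3|x|^3,\qquad\forall x\in B .
\]
Given $z\in B$, set $x:=F(z)\in B$ and $y:=L^{-1}x$. Then $|y-z|\leq1/2$, $|y|\leq2$ and $|x|\leq2\|L\|$. Since $g^{-1}=L^{-1}\circ(\id-s)$,
\[
g^{-1}(h(x))=y+L^{-1}(q-s)(Ly)+L^{-1}\bigl(r(x)+s(x)-s(h(x))\bigr).
\]
It follows that
\[
\bigl|g^{-1}(h(F(z)))-z\bigr|\leq\frac12+3\,\eta(L)\,|y|^2+5\,\|L^{-1}\|\,|x|^3\leq\frac12+12\,\eta(L)+40\,\eta(L)^2<1 .
\]
Moreover, $g^{-1}\circ h\circ F$ fixes $0$ and has differential $I$ there.
\end{proof}

\begin{prop}
\label{conj}
Let $(F_n)_{n\in\N}$ be admissible maps, with linear parts $L_n$. Then there are $h_n\in\mathscr{N}$ and $s_n\in\mathscr{S}$ such that, with $g_n:=(\id+s_n)\circ L_n$,
\begin{equation}
\label{conjeq}
h_{n+1}\circ F_n=g_n\circ h_n\quad\mbox{on }B,\qquad\forall n\in\N .
\end{equation}
\end{prop}

\begin{proof}
Fix $m$, start from $h_m^m:=\id$, and apply Lemma \ref{step} to $F_{m-1},\dots,F_0$ in turn. This gives $h_n^m\in\mathscr{N}$ and $s_n^m\in\mathscr{S}$ which solve (\ref{conjeq}) for $n<m$. As $\mathscr{N}$ and $\mathscr{S}$ are compact, along a diagonal subsequence of the indices $m$ the maps $h_n^m$ and $s_n^m$ converge for every $n$. The limits solve (\ref{conjeq}).
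\end{proof}

\section{A criterion for abstract basins}

We first check that the automorphisms $g_n$ attract every point if their linear parts decay fast enough. The argument is that of \cite[Lemma 4.3]{am11}.

\begin{lem}
\label{basin}
Let $g_n=(\id+s_n)\circ L_n$, where $s_n\in\mathscr{S}$ and the linear automorphisms $L_n$ satisfy $\|L_n\|\leq1/4$ and
\begin{equation}
\label{fast}
\sum_{n\in\N}2^{-n}\log\|L_n\|=-\infty .
\end{equation}
Then $g_{n,0}(w)\to0$ for every $w\in\C^d$.
\end{lem}

\begin{proof}
The numbers $\rho_n:=|g_{n,0}(w)|$ satisfy $\rho_{n+1}\leq2\|L_n\|\max\{\rho_n,\rho_n^2\}$. If they were all larger than $1$, then for every $n$ we would have
\[
0<2^{-n-1}\log\rho_{n+1}\leq2^{-n}\log\rho_n+2^{-n-1}\log(2\|L_n\|),
\]
which is incompatible with (\ref{fast}). So some $\rho_n$ is at most $1$, and from then on $\rho_{n+1}\leq\rho_n/2$.
\end{proof}

Let $(F_n)$ be a sequence of injective holomorphic self-maps of $B$. Its abstract basin of attraction \cite{fs04} is its inductive limit. In other words, it is a $d$-dimensional complex manifold $W$ equipped with injective holomorphic maps $\varphi_n\colon B\to W$ such that
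\begin{equation}
\label{limit}
\varphi_n=\varphi_{n+1}\circ F_n,\qquad W=\bigcup_{n\in\N}\varphi_n(B).
\end{equation}
The union is increasing, so $W$ does not change if finitely many initial maps are discarded.

\begin{prop}
\label{criterion}
Let $(F_n)_{n\in\N}$ be injective admissible maps whose linear parts $L_n$ satisfy (\ref{fast}). Then their abstract basin $W$ is biholomorphic to $\C^d$.
\end{prop}

\begin{proof}
Take $h_n$ and $g_n$ from Proposition \ref{conj}. By (\ref{conjeq}) and (\ref{limit}), the formulas
\[
\Psi\circ\varphi_n=g_{n,0}^{-1}\circ h_n,\qquad n\in\N,
\]
are compatible and define a holomorphic map $\Psi\colon W\to\C^d$. By (\ref{contr}), any two points of $W$ lie in $\varphi_n(B_{1/8})$ for $n$ large, and $\Psi$ is injective on this set by (\ref{uniform}). So $\Psi$ is injective. Given $w\in\C^d$, Lemma \ref{basin} provides $n$ such that $g_{n,0}(w)\in B_{1/16}$. By (\ref{uniform}), $g_{n,0}(w)=h_n(z)$ for some $z\in B$, that is $w=\Psi(\varphi_n(z))$. Thus $\Psi$ is a holomorphic bijection, hence a biholomorphism.
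\end{proof}

\section{Proof of the main theorem}

We begin with the non-autonomous statement, which contains \cite[Theorem 6.1]{am11}.

\begin{thm}
\label{nonaut}
Let $0<\Lambda<1<M$ satisfy $\Lambda^7M^3<1$, and let $f_k\colon B\to B$, $k\in\N$, be injective holomorphic maps with
\[
|f_k(z)|\leq\Lambda|z|\quad\forall z\in B,\qquad\|Df_k(0)^{-1}\|\leq M .
\]
Then the abstract basin $W$ of $(f_k)$ is biholomorphic to $\C^d$.
\end{thm}

\begin{proof}
Set $\tau:=M^{-1/7}$. The hypothesis reads $\Lambda<\tau^3$, and it implies
\begin{equation}
\label{tau}
\Lambda<\tau<1,\qquad\Lambda^3M<\tau^2,\qquad\tau\Lambda^2M<1 .
\end{equation}
Let $\varphi_k\colon B\to W$ be the maps which present $W$ as the basin of $(f_k)$. Writing $N=2^n$, define
\[
F_n(z):=\tau^{-2N}f_{2N,N}(\tau^Nz),\qquad\psi_n(z):=\varphi_N(\tau^Nz),\qquad z\in B .
\]
These maps are injective, $|F_n(z)|\leq(\Lambda/\tau)^N|z|$, and $\psi_n=\psi_{n+1}\circ F_n$. The sets $\psi_n(B)$ cover $W$, because $\varphi_k=\varphi_N\circ f_{N,k}$ and, for fixed $k$ and large $N$, $\|f_{N,k}\|\leq\Lambda^{N-k}<\tau^N$. So $W$ is also the abstract basin of $(F_n)$.

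Let $A_k:=Df_k(0)$. The linear part of $F_n$ is $L_n=\tau^{-N}A_{2N,N}$, so
\[
\|L_n\|\leq(\Lambda/\tau)^N,\qquad\eta(L_n)^2\leq(\Lambda^3M/\tau^2)^N .
\]
By (\ref{tau}), the first bound gives (\ref{fast}) and the second gives $\eta(L_n)\to0$.

Next, $|(f_k-A_k)(w)|\leq2|w|^2$ on $B$, by (\ref{schwarz}). Hence the telescoping sum
\[
A_{2N,N}^{-1}\,f_{2N,N}(w)-w=\sum_{k=N}^{2N-1}A_{k+1,N}^{-1}\,(f_k-A_k)\bigl(f_{k,N}(w)\bigr)
\]
has length at most $2M|w|^2\sum_{j=0}^{N-1}(\Lambda^2M)^j$. Taking $w=\tau^Nz$ and dividing by $\tau^N$, we get
\[
\|L_n^{-1}\circ F_n-\id\|\leq2MN\,\max\{\tau,\tau\Lambda^2M\}^N,
\]
which tends to $0$ by (\ref{tau}). Therefore $F_n$ is admissible for $n$ large. Discarding finitely many initial maps affects neither $W$ nor (\ref{fast}), and Proposition \ref{criterion} applies.
\end{proof}

The passage to stable manifolds is the usual one (compare \cite{fs04,am11}). It rests on the local stable manifold theorem, in the following form (see \cite[Chapter 6]{kh95}, and \cite{jv02} for the holomorphic setting).

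\begin{quote}
Assume that $\|Df|_{E^s}\|<1$ and $\|Df^{-1}|_{E^u}\|<1$ on $K$ for a Hermitian metric on $X$, and let $E^s_y(r)$ be the ball of radius $r$ in $E^s_y$. There are $r_0>0$ and holomorphic embeddings $\gamma_y\colon E^s_y(r_0)\to X$, $y\in K$, with $\gamma_y(0)=y$ and $D\gamma_y(0)$ equal to the inclusion, such that for every $0<r\leq r_0$ the sets $W^s_r(y):=\gamma_y(E^s_y(r))$ satisfy
\[
f\bigl(W^s_r(y)\bigr)\subset W^s_r(f(y)),\qquad W^s(y)=\bigcup_{k\in\N}f^{-k}\bigl(W^s_r(f^k(y))\bigr).
\]
The complex structure of $W^s(y)$ is the one given by this increasing union.
\end{quote}

\begin{proof}[Proof of the Theorem of the Introduction]
The assumption $\beta<7/3$ means that $\Lambda_s^7M_s^3<1$. We may take the metric to be Hermitian, since this changes only the constant $C$. For $p$ large, the numbers $\lambda:=C\Lambda_s^p$ and $M:=CM_s^p$ satisfy $\lambda^7M^3<1$, and the statement above applies to $f^p$. We replace $f$ by $f^p$, which has the same stable manifolds, and choose $\Lambda>\lambda$ with $\Lambda^7M^3<1$.

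Fix $x\in K$, put $x_k:=f^k(x)$, and identify each $E^s_{x_k}$ with $\C^d$ by a unitary map. The injective holomorphic maps
\[
f_k:=\gamma_{x_{k+1}}^{-1}\circ f\circ\gamma_{x_k}\colon B_{r_0}\to B_{r_0}
\]
fix $0$ and satisfy $\|Df_k(0)\|\leq\lambda$ and $\|Df_k(0)^{-1}\|\leq M$. By (\ref{schwarz}), there is a radius $0<r\leq r_0$, independent of $k$, such that
\[
|f_k(z)|\leq\lambda|z|+2|z|^2/r_0\leq\Lambda|z|,\qquad\forall z\in B_r .
\]
The maps $\varphi_k(z):=f^{-k}(\gamma_{x_k}(rz))$ present $W^s(x)$ as the abstract basin of the self-maps $z\mapsto r^{-1}f_k(rz)$ of $B$. By Theorem \ref{nonaut}, it is biholomorphic to $\C^d$.
\end{proof}

\section{Concluding remarks}

The value $7/3$ comes from the last two inequalities in (\ref{tau}). The rescaling has to be strong enough to make each block almost linear, which we ensure by $\tau\Lambda^2M<1$. It also has to be weak enough to keep the cubic terms negligible, which we ensure by $\Lambda^3M<\tau^2$. The two inequalities are compatible exactly when $\Lambda^7M^3<1$.

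With $R=1/\tau$, the second one is the condition $R^2\Lambda^3M<1$ of \cite{am11}. The gain is in the first one: there $R$ must exceed a power of $\Lambda^2M$ whose exponent grows rapidly with $d$, while here the exponent is $1$.

Since the argument needs each block to be almost linear, it does not recover the theorem of Bera and Verma for arbitrary $\beta$.

\end{document}
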